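\documentclass[oneside]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\real}{Re}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bE}{\mathbb{E}}
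\newcommand{\bD}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}

\title{Dualizing modules and local duality for Noetherian ring spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Gorenstein duality for a Noetherian $\bE_\infty$-ring spectrum $R$ passes from the maximal ideals of $\pi_*R$ to all homogeneous primes, an implication left open by Barthel, Castellana, Heard, and Valenzuela. We then construct a dualizing module for $R$ whenever $\pi_0R$ has a dualizing complex, and show that it is unique up to a locally free twist. This removes the normalization hypothesis from the local duality theorem of Barthel, Heard, and Valenzuela. The results apply to the cochains on any connected space with Noetherian cohomology.
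\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}

Let $R$ be an $\bE_\infty$-ring spectrum such that $A=\pi_*R$ is Noetherian. Each homogeneous prime $\fp$ of $A$ determines two $R$-modules: the local cohomology $\Gamma_\fp R$, and a module $T(I_\fp)$ whose homotopy is the injective hull $I_\fp$ of $A/\fp$. Following Barthel, Heard, and Valenzuela \cite[Def.~4.21]{BHV}, $R$ is \emph{absolute Gorenstein with shift $\nu$} if
\[
\Gamma_\fp R\simeq\Sigma^{\nu+d}T(I_\fp),\qquad d=\dim A/\fp,
\]
for all $\fp$. Later papers call this property local Gorenstein duality. At a maximal ideal it is the Gorenstein duality of Dwyer, Greenlees, and Iyengar \cite{DGI}. The basic example is the ring of cochains on the classifying space of a finite group, where it was conjectured by Benson and proved by Benson and Greenlees \cite{BG}.

The main theorem of \cite{BHV} produces such equivalences by ascent. If $R$ is absolute Gorenstein with shift $\nu$ and $f\colon R\to S$ makes $S$ a compact $R$-module, then the relative dualizing module $\omega_f=\Hom_R(S,R)$ satisfies
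\begin{equation}\label{eq:bhv}
\Gamma_\fp S\otimes_S\omega_f\simeq\Sigma^{\nu+d}T_S(I_\fp)
\end{equation}
for all primes $\fp$ of $\pi_*S$ of dimension $d$; see \cite[Thm.~4.27]{BHV}. To apply this to a given $S$ one has to find such a normalization $f$. Barthel, Castellana, Heard, and Valenzuela \cite{BCHV21} do so for $p$-compact groups, $p$-local finite groups, and simply connected rational Gorenstein spaces with Noetherian cohomology. Pol and Williamson \cite{PW} treat cochains on compact Lie groups with chromatic coefficients, and add a descent theorem. In representation theory, Benson, Iyengar, Krause, and Pevtsova \cite{BIKP19,BIKP21} prove local duality for finite group schemes and finite-dimensional Gorenstein algebras by another route, which reduces to closed points by extending the ground field. A tensor-triangular framework for Gorenstein duality is developed by Peirce and Williamson \cite{PeW}.

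Two questions are left open by this work. The first is whether duality at the maximal ideals implies duality at all primes. The dual localization of Greenlees and Lyubeznik \cite{GL} suggests that it should \cite[Rems.~4.16 and 4.17]{BHV}, and the introduction of \cite{BCHV21} records that this is not known in general. The second is whether a module satisfying \eqref{eq:bhv} is intrinsic to $S$ and exists without a normalization, as one would expect from the theory of residual complexes proposed in \cite{BHV}. We answer both.

\subsection{Main results}

Our first theorem needs no ground field, no normalization, and no connectivity assumption. It is proved in Section~\ref{sec:stable} for a class of stable categories that includes $\Mod_R$.

\begin{thm*}[Theorem~\ref{thm:generize} and Corollary~\ref{cor:closed}]
Let $R$ be a Noetherian $\bE_\infty$-ring spectrum and $M$ an $R$-module with finitely generated homotopy. If $\fp=\fp_0\subsetneq\dots\subsetneq\fp_c=\fq$ is a saturated chain of primes, then
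\[
\Gamma_\fq M\simeq\Sigma^aT(I_\fq)\quad\Longrightarrow\quad\Gamma_\fp M\simeq\Sigma^{a+c}T(I_\fp).
\]
In particular, $R$ is absolute Gorenstein with shift $\nu$ if and only if $\Gamma_\fm R\simeq\Sigma^\nu T(I_\fm)$ for all maximal ideals $\fm$.
\end{thm*}

In Section~\ref{sec:dualizing} we show that twisted duality as in \eqref{eq:bhv} holds under a condition on $\pi_0$ alone. The condition is satisfied by every algebra of finite type over a field, over $\Z$, or over a complete Noetherian local ring.

\begin{thm*}[Theorems~\ref{thm:unique} and \ref{thm:exist}]
Let $R$ be a Noetherian $\bE_\infty$-ring spectrum such that $\pi_0R$ has a dualizing complex. Then there are an $R$-module $\omega$ with finitely generated homotopy and integers $a(\fp)$ such that
\[
\Gamma_\fp R\otimes_R\omega\simeq\Sigma^{a(\fp)}T(I_\fp)\qquad\text{for all primes }\fp.
\]
The module $\omega$ is unique up to tensoring with a module whose homotopy is locally free of rank one, and $\Hom_R(-,\omega)$ is a duality on the modules with finitely generated homotopy. If $A$ is local, there is a unique such $\omega$ with $a(\fp)=\dim A/\fp$.
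\end{thm*}

We call $\omega$ a dualizing module. For connective $R$ of finite Krull dimension the condition on $\pi_0R$ is also necessary (Corollary~\ref{cor:necessary}). There are two close precedents. J{\o}rgensen \cite{Jor} constructs a duality on finitely generated modules over connected cochain DG algebras, using local cohomology at the maximal ideal. Lurie \cite[Sec.~6.6]{SAG} constructs dualizing modules over connective ring spectra; his modules are truncated and satisfy a different finiteness condition. The theorem above allows homotopy in all degrees, and it identifies the local cohomology of $\omega$ at every homogeneous prime.

Section~\ref{sec:gorenstein} returns to the relative situation. We prove \eqref{eq:bhv} assuming duality for $R$ only at the maximal ideals. When $A$ has finite Krull dimension, we also replace compactness of $S$ by finite generation of $\pi_*S$ as an $A$-module (Theorem~\ref{thm:ascent}). Finally, we extend the rational theorem of \cite{BCHV21} to all fields and all fundamental groups.

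\begin{cor*}[Corollary~\ref{cor:spaces}]
Let $k$ be a field and $X$ a connected space with $H^*(X;k)$ Noetherian. Then $R=C^*(X;k)$ has a dualizing module, and $R$ is absolute Gorenstein with shift $\nu$ if and only if $\Hom_R(k,R)\simeq\Sigma^\nu k$.
\end{cor*}

\subsection{Notation and conventions}

Gradings are homological. Rings of homotopy groups are graded-commutative, and their modules, ideals, elements, and localizations are graded. In particular, Krull dimension, length, and the word local refer to homogeneous ideals and graded submodules. For graded modules, $\Hom_A$ is the graded module of homomorphisms and $(\Sigma N)_n=N_{n-1}$. We write $\kappa(\fp)=A_\fp/\fp A_\fp$ for the graded residue field. A ring spectrum is an $\bE_\infty$-ring spectrum, and it is Noetherian if its homotopy ring is. We identify a discrete ring with its Eilenberg--MacLane spectrum.

\section{Local duality in Noetherian stable categories}\label{sec:stable}

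This section proves that local duality at a prime is inherited by all smaller primes. The first subsection fixes the setting and collects standard facts.

\subsection{Local cohomology and injective objects}

Let $(\cC,\otimes,\one)$ be a presentably symmetric monoidal stable $\infty$-category which is compactly generated by dualizable objects and has compact unit. Thus the compact objects are the dualizable ones. Put
\[
[X,Y]_*=\pi_*\Hom_\cC(X,Y),\qquad\pi_*X=[\one,X]_*,\qquad A=\pi_*\one.
\]

\begin{defn}
An object $X$ is \emph{coherent} if $[K,X]_*$ is a finitely generated $A$-module for every compact $K$. The category $\cC$ is \emph{Noetherian} if $A$ is Noetherian and $\one$ is coherent.
\end{defn}

Assume from now on that $\cC$ is Noetherian. Then $\pi_*K=[K^\vee,\one]_*$ is finitely generated for compact $K$. The main example is $\Mod_R$ for a Noetherian ring spectrum $R$, where coherent means that the homotopy is finitely generated.

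An object $X$ is $\fp$-local, or $\fa$-torsion, if the modules $[K,X]_*$ are so for all compact $K$. We use the following facts from \cite[Secs.~4--8]{BIK08} and \cite[Sec.~2]{BIK11}; for ring spectra see also \cite[Sec.~3]{BHV}.
\begin{enumerate}
\item There is a localization $X\to X_\fp=\one_\fp\otimes X$ with $[K,X_\fp]_*=([K,X]_*)_\fp$ for compact $K$.
\item The inclusion of the $\fa$-torsion objects has a right adjoint $\Gamma_{\cV(\fa)}=\Gamma_{\cV(\fa)}\one\otimes-$. One has $\Gamma_{\cV(\fa+\fb)}=\Gamma_{\cV(\fa)}\Gamma_{\cV(\fb)}$ and $\Gamma_{\cV(x)}X=\fib(X\to X[1/x])$.
\item The functor $\Gamma_\fp X=\Gamma_{\cV(\fp)}X_\fp$ fixes objects that are $\fp$-local and $\fp$-torsion. It kills objects that are $\fq$-local and $\fq$-torsion for a prime $\fq\ne\fp$.
\item The Koszul object $\kos{\one}{\fp}$, formed by taking iterated cofibers of generators of $\fp$, is compact and $\fp$-torsion. Every $\fp$-torsion object is a filtered colimit of compact $\fp$-torsion objects.
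\end{enumerate}
A compact $\fp$-torsion object has its identity map killed by a power of $\fp$.

For an injective $A$-module $E$, Brown representability gives an object $T(E)$ with
\begin{equation}\label{eq:T}
[X,T(E)]_*\cong\Hom_A(\pi_*X,E).
\end{equation}
Call a map a \emph{ghost} if it is zero on $\pi_*$. By \eqref{eq:T}, every ghost into $T(E)$ is null. If $E$ is a sum of shifts of $I_\fp$, then $T(E)$ is $\fp$-local and $\fp$-torsion.

We also use graded Matlis theory \cite[Sec.~3.6]{BH}. Sums of injectives are injective, and every injective is a sum of shifts of the modules $I_\fp$. The $A_\fp$-module $I_\fp$ is faithful with socle $\kappa(\fp)$, and $\Hom_A(-,I_\fp)$ is a length-preserving duality on $A_\fp$-modules of finite length.

\begin{lem}\label{lem:rankone}
Let $N$ be a finitely generated $A$-module. Then $\Hom_A(N,I_\fp)\cong\Sigma^bI_\fp$ if and only if $N_\fp\cong\Sigma^{-b}A_\fp$.
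\end{lem}
\begin{proof}
Assume the first isomorphism. Passing to socles shows that $N\otimes_A\kappa(\fp)\cong\Sigma^{-b}\kappa(\fp)$, so $N_\fp$ is generated by one element of degree $-b$. Its annihilator in $A_\fp$ kills $I_\fp$ and is therefore zero. The converse is immediate.
\end{proof}

\begin{lem}\label{lem:finite}
Let $A\to B$ be a map of Noetherian graded-commutative rings such that $B$ is a finitely generated $A$-module, and let $\fq$ be a prime of $A$. Then $\Hom_A(B,I_\fq)\cong\bigoplus_\fp I_\fp$, where $\fp$ runs over the primes of $B$ lying over $\fq$.
\end{lem}
\begin{proof}
The $B$-module $\Hom_A(B,I_\fq)$ is injective, $\fq$-local, and $\fq$-torsion. Hence it is a sum of shifts of modules $I_\fp$ with $\fp$ over $\fq$. There are no inclusions among these primes, so the summands belonging to $\fp$ are read off from
\[
\Hom_B(B/\fp,\Hom_A(B,I_\fq))\cong\Hom_{\kappa(\fq)}(\kappa(\fp),\kappa(\fq)).
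\]
Counting ranks over $\kappa(\fq)$ shows that this is free of rank one over $\kappa(\fp)$. It is nonzero in degree $0$, so it is isomorphic to $\kappa(\fp)$.
\end{proof}

\begin{lem}\label{lem:mult}
Let $\fp\subsetneq\fq$ be primes with no prime strictly between them, let $B=A_\fq$, and let $x\in\fq\setminus\fp$ have even degree. Put $\lambda=\ell_B(B/(\fp,x))>0$. If $N$ is a finitely generated $B$-module killed by a power of $\fp$, then $N[1/x]=N_\fp$ has finite length over $A_\fp$, and
\[
\lim_{n\to\infty}\frac{\ell_B(N/x^nN)+\ell_B(0:_Nx^n)}{n}=\lambda\,\ell_{A_\fp}(N_\fp).
\]
\end{lem}
\begin{proof}
The only prime of $(B/\fp^sB)[1/x]$ is the one generated by $\fp$, which gives the first claim. Next,
\[
\ell_B(N/x^nN)-\ell_B(0:_Nx^n)=n\lambda\,\ell_{A_\fp}(N_\fp).
\]
Indeed, both sides are additive in $N$ and agree on $B/\fp B$ and $B/\fq B$, and $N$ has a finite filtration by shifts of these two modules. Finally, the chain of submodules $(0:_Nx^n)$ stabilizes.
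\end{proof}

\subsection{Passing to smaller primes}

When $\fp$ lies immediately below $\fq$, there is a boundary map $\Gamma_\fp M\to\Sigma\Gamma_\fq M$. For coherent $M$, Nakayama's lemma shows that this map loses very little information, and this is enough to determine $\Gamma_\fp M$.

\begin{thm}\label{thm:generize}
Let $M$ be a coherent object of a Noetherian stable category, and let $\fp=\fp_0\subsetneq\dots\subsetneq\fp_c=\fq$ be a saturated chain of primes of $A$. If $\Gamma_\fq M\simeq\Sigma^aT(I_\fq)$, then $\Gamma_\fp M\simeq\Sigma^{a+c}T(I_\fp)$.
\end{thm}
\begin{proof}
By induction and suspension we may assume $c=1$ and $a=0$. Choose $x\in\fq\setminus\fp$; after squaring, it has even degree. Put
\[
B=A_\fq,\qquad N=\Gamma_{\cV(\fp)}M_\fq,\qquad Y=\Gamma_\fp M.
\]
The only primes of $B$ containing $\fp$ are $\fp B$ and $\fq B$. Therefore $\Gamma_{\cV(x)}N\simeq\Gamma_\fq M$ and $N[1/x]\simeq Y$, and there is a cofiber sequence
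\begin{equation}\label{eq:boundary}
T(I_\fq)\longrightarrow N\longrightarrow Y\xrightarrow{\ \partial\ }\Sigma T(I_\fq).
\end{equation}
In this proof, a \emph{test object} is a compact $\fp$-torsion object $K$. For such $K$ the module
\[
H(K)=[K,N]_*\cong([K,M]_*)_\fq
\]
is finitely generated over $B$ and killed by a power of $\fp$. Hence $[K,Y]_*=H(K)_\fp$ has finite length over $A_\fp$. The key observation is:
\begin{equation}\label{eq:key}
\text{composition with $\partial$ kills no nonzero $A_\fp$-submodule of $[K,Y]_*$.}
\end{equation}
Indeed, a submodule $U$ killed by $\partial$ lies in the image of $H(K)$, so it is finitely generated over $B$. Since $xU=U$, Nakayama's lemma gives $U=0$.

\smallskip
\emph{Step 1: every ghost from a test object to $Y$ is null.} The ghosts form the kernel of $[K,Y]_*\to\Hom_A(\pi_*K,\pi_*Y)$, which is an $A_\fp$-submodule. Composing a ghost with $\partial$ gives a ghost into $\Sigma T(I_\fq)$, which is null. Now apply \eqref{eq:key}.

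\smallskip
\emph{Step 2: $Y\simeq T(E)$, where $E$ is a sum of shifts of $I_\fp$.} Let $E$ be the injective hull of $\pi_*Y$. It has the stated form because $\pi_*Y$ is $\fp$-local and $\fp$-torsion. Realize the inclusion by a map $\psi\colon Y\to T(E)$, with fiber $g\colon F\to Y$. Then $g$ is a ghost. The object $F$ is $\fp$-torsion, so it is a filtered colimit of test objects $K_\alpha$. By Step~1, each composite $K_\alpha\to F\to Y$ is null. We deduce that $g$ is null by the usual argument for endofinite objects, compare \cite{KR}.

Let $\bD$ denote the internal mapping object into $T(I_\fp)$, and let $\eta\colon Y\to\bD\bD Y$ be the canonical map. For compact $K$, two applications of \eqref{eq:T} identify $[K,\eta]_*$ with the biduality map
\[
[K,Y]_*\longrightarrow\Hom_A(\Hom_A([K,Y]_*,I_\fp),I_\fp).
\]
This is bijective when $K$ is a test object, as $[K,Y]_*$ then has finite length. Passing to the colimit, $\Hom_\cC(F,\eta)$ is an equivalence, so it suffices to show that $\eta g$ is null. The adjoint of $\eta g$ is
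\[
F\otimes\bD Y\xrightarrow{\,g\otimes1\,}Y\otimes\bD Y\longrightarrow T(I_\fp).
\]
Every class in $\pi_*(F\otimes\bD Y)$ comes from some $\pi_*(K_\alpha\otimes\bD Y)$, so $g\otimes1$ is a ghost. Hence the composite is null, and so is $g$.

Thus $\psi$ is split injective, say $T(E)\simeq Y\oplus Z$. Since $\pi_*Y$ is essential in $E$, we have $\pi_*Z=0$. The inclusion of $Z$ in $T(E)$ is then a ghost, hence null, and $Z\simeq0$.

\smallskip
\emph{Step 3: $E$ has exactly one summand.} Let $\mu$ be the number of summands. Fix $K=\kos{\one}{\fp}$, and put $P=(\pi_*K)_\fq$ and $H=H(K)$. Applying Nakayama's lemma to one generator of $\fp$ at a time shows that $P_\fp\neq0$. By Step~2 we have $H_\fp\cong\Hom_A(\pi_*K,E)$, so
\[
\ell_{A_\fp}(H_\fp)=\mu\,\ell_{A_\fp}(P_\fp).
\]
Let $K_n$ be the cofiber of $x^n$ on $K$. As $x$ is invertible on $Y$, we have $[K_n,Y]_*=0$. Then \eqref{eq:boundary} gives $[K_n,N]_*\cong\Hom_B((\pi_*K_n)_\fq,I_\fq)$. Computing the lengths of both sides from the cofiber sequence defining $K_n$, we find
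\[
\ell_B(H/x^nH)+\ell_B(0:_Hx^n)=\ell_B(P/x^nP)+\ell_B(0:_Px^n)
\]
for all $n$. Lemma~\ref{lem:mult} now gives $\ell_{A_\fp}(H_\fp)=\ell_{A_\fp}(P_\fp)$, and so $\mu=1$.

\smallskip
\emph{Step 4: the shift.} We have shown that $Y\simeq\Sigma^bT(I_\fp)$ for some $b$. Let $V\cong\Sigma^b\kappa(\fp)$ be the socle of $\pi_*Y$. Since $P_\fp\ne0$, the $A_\fp$-submodule
\[
\Hom_A(\pi_*K,V)\subseteq\Hom_A(\pi_*K,\pi_*Y)=[K,Y]_*
\]
is nonzero. If $\pi_*\partial$ vanished on $V$, then $\partial$ would kill this submodule by \eqref{eq:T}, contradicting \eqref{eq:key}. So there is a nonzero map of degree zero
\[
\Sigma^b\kappa(\fp)\longrightarrow\Sigma(0:_{I_\fq}\fp).
\]
Let $G\subseteq\Z$ be the subgroup of degrees in which $\kappa(\fp)$ is nonzero. The ring $A/\fp$ is concentrated in degrees in $G$, so each of its modules splits as a sum indexed by the cosets of $G$. The $A/\fp$-module $(0:_{I_\fq}\fp)$ is an essential extension of $A/\fq$, so it too is concentrated in degrees in $G$. It follows that $b-1\in G$. Thus $A_\fp$ has a unit of degree $b-1$, and $Y\simeq\Sigma T(I_\fp)$.
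\end{proof}

\begin{cor}\label{cor:closed}
Let $M$ be coherent, and suppose that $\Gamma_\fm M\simeq\Sigma^{a(\fm)}T(I_\fm)$ for all maximal ideals $\fm$. Then $\Gamma_\fp M$ is a suspension of $T(I_\fp)$ for every prime $\fp$. If $a(\fm)=\nu$ for all $\fm$ and $d=\dim A/\fp$ is finite, then $\Gamma_\fp M\simeq\Sigma^{\nu+d}T(I_\fp)$.
\end{cor}
\begin{proof}
Every prime is joined to a maximal ideal by a finite saturated chain. In the second case, use a chain of length $d$ starting at $\fp$; such a chain is saturated and ends at a maximal ideal.
\end{proof}

\begin{rem}
Coherence cannot be dropped. If $A$ is local of positive dimension, then $M=T(I_\fm)$ satisfies $\Gamma_\fm M\simeq T(I_\fm)$, but $\Gamma_\fp M\simeq0$ for $\fp\neq\fm$.
\end{rem}

\section{Dualizing modules for ring spectra}\label{sec:dualizing}

We now specialize to $\cC=\Mod_R$ for a Noetherian ring spectrum $R$, with $A=\pi_*R$. Here any module with injective homotopy $E$ is equivalent to $T(E)$, by \eqref{eq:T}. We first derive the formal properties of dualizing modules, and then construct them.

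\subsection{Duality and uniqueness}

\begin{defn}
A \emph{dualizing module} for $R$ is a coherent $R$-module $\omega$ such that for each prime $\fp$ there is an integer $a(\fp)$ with $\Gamma_\fp\omega\simeq\Sigma^{a(\fp)}T(I_\fp)$. We call $a$ a \emph{shift function} for $\omega$. The module is \emph{normalized} if one can take $a(\fm)=0$ for all maximal ideals $\fm$.
\end{defn}

By Corollary~\ref{cor:closed}, the condition only needs to be checked at maximal ideals, and a normalized module has $a(\fp)=\dim A/\fp$ whenever this is finite. In particular, $R$ is absolute Gorenstein with shift $\nu$ exactly when $\Sigma^{-\nu}R$ is a normalized dualizing module. General shift functions are needed when $A$ is not local, as Pol and Williamson point out \cite[Sec.~2]{PW}.

The next statement is the analog of the residual complex of \cite{Har}.

\begin{lem}\label{lem:residual}
Suppose $\dim A=n$ is finite and $\omega$ is a dualizing module. Then there is a filtration $0=\omega_{-1}\to\omega_0\to\dots\to\omega_n=\omega$ with
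\[
\omega_d/\omega_{d-1}\simeq\bigoplus_{\dim A/\fp=d}\Sigma^{a(\fp)}T(I_\fp).
\]
\end{lem}
\begin{proof}
Let $\omega_d$ be the local cohomology of $\omega$ with respect to the specialization closed set of primes of dimension at most $d$. Then $\Gamma_\fp(\omega_d/\omega_{d-1})$ is $\Gamma_\fp\omega$ if $\dim A/\fp=d$, and is zero otherwise. There are no inclusions among the primes of dimension $d$. An object supported on such a set is the sum of its local cohomologies $\Gamma_\fp$ by \cite[Sec.~3]{BIK11}.
\end{proof}

\begin{prop}\label{prop:localduality}
Let $\omega$ be a dualizing module and $M$ a coherent module. Assume that $\dim A$ is finite or that $M$ is compact. Then $\Hom_R(M,\omega)$ is coherent, and the canonical map
\[
\Gamma_\fp R\otimes_R\Hom_R(M,\omega)\longrightarrow\Hom_R(M,\Gamma_\fp R\otimes_R\omega)
\]
is an equivalence. In particular, $\pi_*\Gamma_\fp\Hom_R(M,\omega)\cong\Sigma^{a(\fp)}\Hom_A(\pi_*M,I_\fp)$.
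\end{prop}
\begin{proof}
Both claims are clear for compact $M$, so let $\dim A=n$ be finite.

For coherence we use the ghost lemma, see \cite{Chr}. Put $M_0=M$, and let $M_{s+1}$ be the cofiber of a map from a finite free module to $M_s$ that is surjective on homotopy. Each $M_s$ is coherent, each $M_s\to M_{s+1}$ is a ghost, and $C=\fib(M\to M_{n+1})$ is compact. The quotients in Lemma~\ref{lem:residual} have injective homotopy, so they receive no nonzero ghosts. Therefore any map $M_{s+1}\to\omega_s$, of any degree, lifts to $\omega_{s-1}$ after restriction to $M_s$. By descending induction, $[M_{n+1},\omega]_*\to[M,\omega]_*$ is zero. So $[M,\omega]_*$ embeds in the finitely generated module $[C,\omega]_*$.

For the second claim, Lemma~\ref{lem:residual} allows us to replace $\omega$ by a sum of suspensions of modules $T(I_\fq)$. The functor $\Hom_R(M,-)$ preserves such sums, by \eqref{eq:T} and finite generation of $\pi_*M$. So we may replace $\omega$ by a single $T(I_\fq)$. Both $T(I_\fq)$ and $\Hom_R(M,T(I_\fq))$ are $\fq$-local and $\fq$-torsion. If $\fq\ne\fp$, both sides of the map vanish. If $\fq=\fp$, the zigzag $R\to R_\fp\leftarrow\Gamma_\fp R$ identifies the map with the identity of $\Hom_R(M,T(I_\fp))$.
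\end{proof}

\begin{thm}\label{thm:unique}
Suppose $\dim A$ is finite and $\omega$ is a dualizing module with shift function $a$.
\begin{enumerate}
\item For every coherent $M$, the map $M\to\Hom_R(\Hom_R(M,\omega),\omega)$ is an equivalence. In particular, $R\simeq\Hom_R(\omega,\omega)$.
\item For every prime $\fp$ there is an isomorphism
\[
\pi_*\Gamma_\fp R\cong\Sigma^{a(\fp)}\Hom_A(\pi_*\omega,I_\fp).
\]
Hence $\Gamma_\fp R$ is a suspension of $T(I_\fp)$ if and only if $(\pi_*\omega)_\fp$ is free of rank one, and the set of such primes is open.
\item The dualizing modules are exactly the modules $L\otimes_R\omega$ with $\pi_*L$ finitely generated and locally free of rank one. If $A$ is local, there is a normalized dualizing module, and it is unique up to equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Write $M^\dagger=\Hom_R(M,\omega)$. An $R$-module $Z$ vanishes if $(\kos{R}{\fp}\otimes_RZ)_\fp\simeq0$ for all $\fp$ \cite[Thm.~6.1.9]{HPS}. The map $M\to M^{\dagger\dagger}$ commutes with tensoring by compact modules. It therefore suffices to show that it is an equivalence after localization at $\fp$ when $M$ has the form $\kos{R}{\fp}\otimes_RM'$ with $M'$ coherent.

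In this case $M$, $M^\dagger$, and $M^{\dagger\dagger}$ are coherent and $\fp$-torsion, so their localizations at $\fp$ agree with their images under $\Gamma_\fp$. By Proposition~\ref{prop:localduality}, the evaluation pairing with values in $\pi_*\Gamma_\fp\omega\cong\Sigma^{a(\fp)}I_\fp$ identifies $(\pi_*M^\dagger)_\fp$ with the Matlis dual of $(\pi_*M)_\fp$. The same holds with $M^\dagger$ in place of $M$. The map in question thus becomes the biduality map of $(\pi_*M)_\fp$. This module has finite length, so the map is an isomorphism.

(2) Apply Proposition~\ref{prop:localduality} to $M=\omega$, and use (1) and Lemma~\ref{lem:rankone}.

(3) Let $\omega'$ be dualizing with shift function $a'$, and put $L=\Hom_R(\omega,\omega')$. Then $L$ is coherent, and $\Hom_R(L,\omega')\simeq\omega$ by (1) applied to $\omega'$. Proposition~\ref{prop:localduality} gives
\[
\Sigma^{a(\fp)}I_\fp\cong\Sigma^{a'(\fp)}\Hom_A(\pi_*L,I_\fp).
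\]
By Lemma~\ref{lem:rankone}, $(\pi_*L)_\fp\cong\Sigma^{a'(\fp)-a(\fp)}A_\fp$ for all $\fp$. So $\pi_*L$ is projective and $L$ is a retract of a finite free module. The evaluation $L^\vee\otimes_RL\to R$ is an equivalence at each prime, so $L$ is invertible. Now $\omega\simeq L^\vee\otimes_R\omega'$ gives $\omega'\simeq L\otimes_R\omega$.

Conversely, if $\pi_*L$ is finitely generated and locally free of rank one, then $L$ is compact and each $L_\fp$ is a suspension of $R_\fp$. So $L\otimes_R\omega$ is dualizing. Finally, if $A$ is local, then $\Sigma^{-a(\fm)}\omega$ is normalized, and the module $L$ above is $\Sigma^{a'(\fm)-a(\fm)}R$. This gives uniqueness.
\end{proof}

\subsection{Lifting complexes to module spectra}

We will obtain $\omega$ by deforming a dualizing complex of $A$ along the Whitehead filtration of $R$. The formalism is standard; see for example \cite[Sec.~9.2]{BP}.

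Consider filtered spectra $X=(\cdots\to X^{n+1}\to X^n\to\cdots)$ under Day convolution. Declaring $X$ to be connective when each $X^n$ is $n$-connective defines a $t$-structure compatible with the tensor product. The Whitehead tower functor $W(M)=\tau_{\ge\bullet}M$ is lax symmetric monoidal, so $\widetilde R=W(R)$ is a connective commutative algebra. Let $\cF$ be the category of $\widetilde R$-modules in filtered spectra, with tensor product $\otimes$ and suspension $[1]$. Its heart is the category of graded $A$-modules, and the homotopy objects are given by
\[
h_j(X)_n=\pi_{n+j}X^n.
\]
We call $X$ bounded below if $h_jX=0$ for $j\ll0$.

Put $X(m)^n=X^{n+m}$, so that $h_j(X(m))=\Sigma^{-m}h_{j-m}X$. The transition maps give a natural map $\tau\colon X(1)\to X$. The realization functor $\real X=\colim_nX^n$ from $\cF$ to $\Mod_R$ is symmetric monoidal and exact. It satisfies $\real W(M)\simeq M$ and
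\begin{equation}\label{eq:real}
\pi_*\real X\cong\colim_j\Sigma^jh_jX,
\end{equation}
where the maps in the colimit are induced by $\tau$.

The cofiber $\overline R$ of $\tau\colon\widetilde R(1)\to\widetilde R$ is the $0$-truncation of $\widetilde R$, so it is a commutative algebra. The objects $\overline R(-n)[n]$ are compact generators of the category of $\overline R$-modules, and the mapping spectra between them are discrete. By Morita theory \cite[Thm.~5.1.1]{SS}, this category is the derived category $\cD(A)$ of graded $A$-modules, with $h_j$ corresponding to homology. On $\cD(A)$, the functor $(m)$ is $[m]$ combined with an internal shift. Write
\[
i^*=\overline R\otimes-\colon\cF\rightleftarrows\cD(A)\colon i_*
\]
for extension and restriction of scalars. Since $i_*i^*X$ is the cofiber of $\tau$, the functor $i^*$ preserves limits, and there is an exact sequence
\begin{equation}\label{eq:les}
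\cdots\to h_{j+1}(i^*X)\to\Sigma^{-1}h_{j-1}X\xrightarrow{\ \tau\ }h_jX\to h_j(i^*X)\to\cdots.
\end{equation}

\begin{lem}\label{lem:compare}
Let $X\in\cF$ be bounded below.
\begin{enumerate}
\item If $\bigoplus_jh_j(i^*X)$ is finitely generated, then $\real X$ is coherent.
\item If $h_j(i^*X)=0$ for $j\ne e$, then $\pi_*\real X\cong\Sigma^eh_e(i^*X)$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (1), ascending induction with \eqref{eq:les} shows that each $h_jX$ is finitely generated, and the map $\tau$ in \eqref{eq:les} is bijective for $j\gg0$. In case (2), the same induction gives $h_jX=0$ for $j<e$. Hence $h_eX\cong h_e(i^*X)$, and $\tau$ is bijective for $j>e$. Both claims now follow from \eqref{eq:real}.
\end{proof}

\begin{lem}\label{lem:counit}
For $N\in\cD(A)$, the fiber of the counit $i^*i_*N\to N$ is $N(1)[1]$.
\end{lem}
\begin{proof}
The fiber is $J\otimes_{\overline R}N$, where the $\overline R\otimes\overline R$-module $J$ is the fiber of the multiplication $\overline R\otimes\overline R\to\overline R$. Over the left factor, the unit map splits the multiplication and has cofiber $\overline R(1)[1]$. So $J\simeq\overline R(1)[1]$ as a left module, and $h_jJ=0$ for $j\ne2$.

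In particular, the multiplication is the $0$-truncation of the connective algebra $\overline R\otimes\overline R$. A module with a single nonzero homotopy object is restricted from the $0$-truncation. Hence $J\simeq\overline R(1)[1]$ as a bimodule, and the claim follows.
\end{proof}

The following argument adapts the lifting technique of Auslander, Ding, and Solberg \cite{ADS} and Yoshino \cite{Yos}. Obstructions of the same kind occur in realization problems for modules \cite{BKS,PV}.

\begin{prop}\label{prop:lift}
Let $D\in\cD(A)$ be bounded below, and suppose that $\Ext^s_A(D,D)$ vanishes in all internal degrees for $s\ge3$. Then there is a bounded below $X\in\cF$ with $i^*X\simeq D$.
\end{prop}
\begin{proof}
We construct a tower $\cdots\to X_2\to X_1$ and compatible maps $\epsilon_m\colon i^*X_m\to D$ with fibers $F_m\simeq D(m)[1]$. Take $X_1=i_*D$ and let $\epsilon_1$ be the counit; its fiber is as required by Lemma~\ref{lem:counit}.

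Suppose $\epsilon_m$ is given. The connecting map $D\to F_m[1]\simeq D(m)[2]$ lies in $\Ext_A^{m+2}(D,D)=0$. Hence there is a retraction $r\colon i^*X_m\to F_m$, and $\epsilon_m$ restricts to an equivalence $\fib(r)\simeq D$. Let $r'\colon X_m\to i_*F_m$ be adjoint to $r$, and put $X_{m+1}=\fib(r')$. The map $r$ factors as
\[
i^*X_m\xrightarrow{\ i^*r'\ }i^*i_*F_m\longrightarrow F_m.
\]
The octahedral axiom and Lemma~\ref{lem:counit} give a fiber sequence
\[
i^*X_{m+1}\longrightarrow\fib(r)\longrightarrow F_m(1)[1]\simeq D(m+1)[2].
\]
Therefore the composite $\epsilon_{m+1}\colon i^*X_{m+1}\to i^*X_m\to D$ has fiber $D(m+1)[1]$.

Put $X=\lim_mX_m$, and choose $e$ with $h_jD=0$ for $j<e$. Then $h_jF_m=0$ for $j\le e+m$, and so $h_jX_m=0$ for $j<e$ and all $m$. Limits of filtered spectra are computed levelwise. The Milnor sequence thus shows that $X$ is bounded below and that $\lim_mF_m\simeq0$. Since $i^*$ preserves limits, $i^*X\to D$ is an equivalence.
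\end{proof}

\subsection{Existence}

A commutative Noetherian ring has a dualizing complex if and only if it is a quotient of a Gorenstein ring of finite Krull dimension, by a theorem of Kawasaki \cite[Cor.~1.4]{Kaw}. We use the condition in the second form. The next lemma is the graded version of a classical construction \cite[Ch.~V]{Har}.

\begin{lem}\label{lem:complex}
Suppose $A_0$ has a dualizing complex. Then $\dim A$ is finite, and there is a bounded complex $D$ of injective $A$-modules such that:
\begin{enumerate}
\item the homology of $D$ is finitely generated;
\item up to internal shift, each $I_\fp$ occurs exactly once as a summand of the terms of $D$;
\item $\Ext_A^s(D,D)=0$ for $s\ne0$.
\end{enumerate}
\end{lem}
\begin{proof}
The even part $A^{\mathrm{ev}}$ is a commutative ring, and $A$ is a Noetherian $A^{\mathrm{ev}}$-module. Indeed, a submodule of the even or odd part is recovered from the ideal of $A$ that it generates. By \cite[Thm.~1.5.5]{BH}, $A^{\mathrm{ev}}$ is a finitely generated $A_0$-algebra. Hence $A$ is a finite algebra over an evenly graded polynomial ring $Q=Q'[t_1,\dots,t_r]$, where $Q'$ is Gorenstein of finite dimension. The ring $Q$ is again Gorenstein of finite dimension, so $\dim A$ is finite.

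Let $E$ be the minimal graded injective resolution of $Q$. Its multiplicities are the Bass numbers of $Q$ at the homogeneous primes \cite[Sec.~3.6]{BH}. So $E$ is bounded and contains each indecomposable injective exactly once, up to shift. Put $D=\Hom_Q(A,E)$. Its homology is $\Ext_Q^*(A,Q)$, which gives (1), and (2) follows from Lemma~\ref{lem:finite}. Biduality over the Gorenstein ring $Q$ gives
\[
\RHom_A(D,D)\simeq\RHom_Q(\RHom_Q(A,Q),Q)\simeq A,
\]
which proves (3).
\end{proof}

\begin{thm}\label{thm:exist}
Let $R$ be a Noetherian ring spectrum such that $\pi_0R$ has a dualizing complex. Then $\dim\pi_*R$ is finite and $R$ has a dualizing module.
\end{thm}
\begin{proof}
Take $D$ as in Lemma~\ref{lem:complex}. By Proposition~\ref{prop:lift} there is a bounded below $X\in\cF$ with $i^*X\simeq D$. Put $\omega=\real X$. This module is coherent by Lemma~\ref{lem:compare}(1).

Fix a prime $\fp$, and choose elements $x_1,\dots,x_r$ of even degree generating an ideal with radical $\fp$. The object
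\[
G=W(R_\fp)\otimes\bigotimes_{s=1}^r\fib\bigl(\widetilde R\to W(R[1/x_s])\bigr)
\]
of $\cF$ is bounded below, and $\real G\simeq\Gamma_\fp R$. Thus $G\otimes X$ is bounded below and realizes to $\Gamma_\fp\omega$.

If $R'$ is the localization of $R$ at a multiplicative set $U$, then $i^*W(R')$ is the algebra $U^{-1}A$ in the heart. Tensoring with it over $\overline R$ localizes homology at $U$, as one checks on the generators of $\cD(A)$. Now $I_\fq[1/x]$ is zero if $x\in\fq$ and is $I_\fq$ otherwise. Similarly, $(I_\fq)_\fp$ is $I_\fq$ if $\fq\subseteq\fp$ and is zero otherwise. Consequently
\[
i^*G\otimes_{\overline R}I_\fq\simeq\begin{cases}I_\fp&\text{if }\fq=\fp,\\0&\text{otherwise.}\end{cases}
\]
Filter $D$ by its finitely many terms and use Lemma~\ref{lem:complex}(2). We see that $i^*(G\otimes X)\simeq i^*G\otimes_{\overline R}D$ has a single nonzero homology module, which is a shift of $I_\fp$. By Lemma~\ref{lem:compare}(2), $\pi_*\Gamma_\fp\omega$ is a shift of $I_\fp$. Therefore $\Gamma_\fp\omega$ is a suspension of $T(I_\fp)$.
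\end{proof}

\section{Absolute Gorenstein ring spectra}\label{sec:gorenstein}

In this section we compare the dualizing modules of different ring spectra, and we show that in two common situations the absolute Gorenstein property can be tested on the residue field.

\subsection{Ascent along finite morphisms}

The following theorem contains \cite[Thm.~4.27]{BHV}. Once Proposition~\ref{prop:localduality} is available, we can use the strategy of that proof, which goes back to Benson \cite{Ben}.

\begin{thm}\label{thm:ascent}
Let $f\colon R\to S$ be a morphism of Noetherian ring spectra such that $\pi_*S$ is a finitely generated $A$-module. Assume that $\dim A$ is finite or that $S$ is a compact $R$-module. If $\omega$ is a dualizing module for $R$ with shift function $a$, then $\Hom_R(S,\omega)$ is a dualizing module for $S$ with shift function $\fp\mapsto a(f^{-1}\fp)$.

In particular, if $\Gamma_\fm R\simeq\Sigma^\nu T_R(I_\fm)$ for all maximal ideals $\fm$ of $A$, then
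\[
\Gamma_\fp S\otimes_S\omega_f\simeq\Sigma^{\nu+d}T_S(I_\fp)
\]
for every prime $\fp$ of $\pi_*S$ of dimension $d$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:localduality}, $\Hom_R(S,\omega)$ is coherent over $R$, and hence over $S$. Let $\fp$ be a prime of $\pi_*S$ and put $\fq=f^{-1}\fp$. The same proposition, together with \eqref{eq:T} and Lemma~\ref{lem:finite}, gives equivalences of $S$-modules
\[
\Gamma_\fq R\otimes_R\Hom_R(S,\omega)\simeq\Sigma^{a(\fq)}\Hom_R(S,T_R(I_\fq))\simeq\bigoplus_{f^{-1}\fp'=\fq}\Sigma^{a(\fq)}T_S(I_{\fp'}).
\]
As an $R$-module, $\Gamma_\fp S$ is $\fq$-local and $\fq$-torsion, so $\Gamma_\fp S\otimes_R\Gamma_\fq R\simeq\Gamma_\fp S$. Tensoring the display with $\Gamma_\fp S$ over $S$ therefore yields $\Gamma_\fp\Hom_R(S,\omega)\simeq\Sigma^{a(\fq)}T_S(I_\fp)$.

For the last claim, $\Sigma^{-\nu}R$ is a normalized dualizing module by Corollary~\ref{cor:closed}. Maximal ideals of $\pi_*S$ contract to maximal ideals of $A$, so $\Sigma^{-\nu}\omega_f$ is normalized as well. Apply Corollary~\ref{cor:closed} once more.
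\end{proof}

Uniqueness turns ascent into an equivalence. Under further hypotheses, including compactness of $S$, results of this type appear in \cite{BCHV21}.

\begin{cor}
Let $f\colon R\to S$ be as in Theorem~\ref{thm:ascent}, with $\dim A$ finite and $\pi_*S$ local. Suppose $R$ is absolute Gorenstein with shift $\nu$. Then $S$ is absolute Gorenstein with shift $\nu'$ if and only if $\omega_f\simeq\Sigma^{\nu-\nu'}S$.
\end{cor}
\begin{proof}
By Theorems~\ref{thm:ascent} and \ref{thm:unique}(3), $\Sigma^{-\nu}\omega_f$ is the unique normalized dualizing module for $S$.
\end{proof}

\begin{cor}\label{cor:necessary}
A connective Noetherian ring spectrum $R$ with $\dim A$ finite has a dualizing module if and only if $\pi_0R$ has a dualizing complex.
\end{cor}
\begin{proof}
One direction is Theorem~\ref{thm:exist}. For the other, Theorem~\ref{thm:ascent} applied to $R\to\pi_0R$ gives a dualizing module for $\pi_0R$. This is a complex with finitely generated total homology. It has finite injective dimension by Lemma~\ref{lem:residual}, and its derived endomorphism ring is $\pi_0R$ by Theorem~\ref{thm:unique}(1). Hence it is a dualizing complex.
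\end{proof}

\subsection{The Gorenstein condition at the residue field}

The passage from condition (1) to condition (2) below is the orientability problem of \cite{DGI}, and it is known to be automatic in many cases; see \cite{DGI,Gre,BCHV21}. The dualizing module gives a short uniform argument.

\begin{thm}\label{thm:residue}
Let $R$ be a Noetherian ring spectrum with a morphism $R\to k$ to a field. Assume that either
\begin{itemize}
\item[(a)] $R$ is coconnective and $\pi_0R\to k$ is an isomorphism, or
\item[(b)] $R$ is connective, and $\pi_0R$ is a local ring with residue field $k$ that has a dualizing complex.
\end{itemize}
Let $\fm$ be the maximal ideal of $A$. The following are equivalent:
\begin{enumerate}
\item $\Hom_R(k,R)\simeq\Sigma^\nu k$ as $k$-modules;
\item $\Gamma_\fm R\simeq\Sigma^\nu T(I_\fm)$;
\item $R$ is absolute Gorenstein with shift $\nu$.
\end{enumerate}
\end{thm}
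\begin{proof}
Conditions (2) and (3) are equivalent by Corollary~\ref{cor:closed}. As $k$ is $\fm$-torsion, we have $\Hom_R(k,R)\simeq\Hom_R(k,\Gamma_\fm R)$, so (2) implies (1) by \eqref{eq:T}.

For the converse we need the following form of Nakayama's lemma: if $N$ is coherent and nonzero, then $\pi_*N\to\pi_*(k\otimes_RN)$ is nonzero. In case (b), apply the usual lemma to the lowest nonzero homotopy group of $N$. In case (a), the connective cover makes $R$ an augmented $k$-algebra, whose augmentation ideal $R^+$ has homotopy in degrees at most $-1$. Let $t$ be the highest degree with $\pi_tN\ne0$. The bar construction gives an exhaustive filtration of the cofiber of $N\to k\otimes_RN$ with quotients
\[
(\Sigma R^+)^{\otimes_kn}\otimes_kN,\qquad n\ge1.
\]
These have no homotopy above degree $t$, so $\pi_tN$ injects into $\pi_t(k\otimes_RN)$.

Now let $\omega$ be the normalized dualizing module, which exists by Theorem~\ref{thm:exist}. Using Theorem~\ref{thm:unique}(1) and the fact that $k\otimes_R\omega$ is $\fm$-torsion, we get
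\[
\Hom_R(k,R)\simeq\Hom_R(k\otimes_R\omega,\omega)\simeq\Hom_R(k\otimes_R\omega,T(I_\fm)).
\]
The homotopy of the right side is the $k$-linear dual of $\pi_*(k\otimes_R\omega)$. So (1) implies that $\pi_*(k\otimes_R\omega)$ is one-dimensional and lies in degree $-\nu$. By the previous paragraph, there is a map $\Sigma^{-\nu}R\to\omega$ that becomes an equivalence after tensoring with $k$. Its cofiber is coherent, so it vanishes by the same paragraph. Thus $\omega\simeq\Sigma^{-\nu}R$, which gives (2).
\end{proof}

\subsection{Examples}

We begin with cochain algebras, for which the dualizing module has a closed formula. It is the formula used by J{\o}rgensen \cite{Jor} in the differential graded setting.

\begin{cor}\label{cor:spaces}
Let $k$ be a field, $X$ a connected space with $H^*(X;k)$ Noetherian, and $R=C^*(X;k)$. Then $\omega_X=\Hom_k(\Gamma_\fm R,k)$ is the normalized dualizing module of $R$. For every prime $\fp$ of dimension $d$ we have
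\[
\Gamma_\fp R\otimes_R\omega_X\simeq\Sigma^dT(I_\fp)\qquad\text{and}\qquad\pi_*\Gamma_\fp R\cong\Sigma^d\Hom_A(\pi_*\omega_X,I_\fp).
\]
Moreover, $R$ is absolute Gorenstein with shift $\nu$ if and only if $\Hom_R(k,R)\simeq\Sigma^\nu k$.
\end{cor}
\begin{proof}
A normalized dualizing module $\omega$ exists because $\pi_0R=k$. We have $T(I_\fm)\simeq\Hom_k(R,k)$, so Proposition~\ref{prop:localduality} and Theorem~\ref{thm:unique}(1) give
\[
\Gamma_\fm R\simeq\Hom_R(\omega,T(I_\fm))\simeq\Hom_k(\omega,k).
\]
Each homotopy group of $\omega$ is finite-dimensional, so $\omega\simeq\omega_X$. The two formulas follow from Corollary~\ref{cor:closed} and Theorem~\ref{thm:unique}(2). The last claim is Theorem~\ref{thm:residue}(a), with the augmentation given by a base point.
\end{proof}

\begin{exmp}
The classifying spaces of $p$-local compact groups \cite{BCHV19} and of Kac--Moody groups \cite{BK} have Noetherian mod $p$ cohomology. All of them therefore satisfy twisted local duality at every prime. For $p$-local compact groups, \cite{BCHV21} asks when the cochains are Gorenstein and when they satisfy local Gorenstein duality. Corollary~\ref{cor:spaces} shows that these are the same question, although it does not decide for which groups the answer is positive.
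\end{exmp}

\begin{exmp}
For $ko$, duality at the maximal ideals was known before Pol and Williamson \cite{PW} obtained it at all primes by descent from $ku$. By Corollary~\ref{cor:closed}, the first statement already implies the second. Similarly, $\pi_*\mathit{tmf}_{(p)}$ is Noetherian \cite{BR}, and $\mathit{tmf}_{(p)}\to\mathbb{F}_p$ is Gorenstein of shift $-23$ \cite{Gre}. Theorem~\ref{thm:residue}(b) gives
\[
\Gamma_\fp\mathit{tmf}_{(p)}\simeq\Sigma^{d-23}T(I_\fp)
\]
for every prime number $p$ and every homogeneous prime ideal $\fp$ of dimension $d$.
\end{exmp}

\end{document}
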